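\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amsthm, amsfonts, amssymb, enumerate, xcolor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}
\allowdisplaybreaks

\usepackage{hyperref}
\hypersetup{colorlinks=true, urlcolor=purple, linkcolor=purple, citecolor=purple}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\RE}{Re}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\one{\mathbf 1}

\title{\textbf{Power sums of algebraic integers and the non-existence of digraphs with bounded defect and large diameter}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $d>1$ and $k>2$, let $n_{d,k}$ be the largest order of a digraph with maximum out-degree at most $d$ and diameter at most $k$, and let
\[M_{d,k}=1+d+\cdots+d^k\]
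be the Moore bound. Kaur and Kumar (2026) proved the cyclotomic conjecture and deduced that $n_{d,k}\le M_{d,k}-2$. We show that
\[n_{d,k}<M_{d,k}-\sqrt{\frac{k}{\log k+10}}.\]
Thus the defect tends to infinity with the diameter, uniformly in the degree, which answers the directed form of a question of Bermond and Bollob\'as. We also show that digraphs of defect two do not exist for any $d>1$ and $k\ge 46$. The same results hold for the excess of $k$-geodetic digraphs.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

Write $\mathcal D(d,k)$ for the class of digraphs in which every out-degree is at most $d$ and the diameter is at most $k$. The \emph{directed degree-diameter problem} is to find the maximum order $n_{d,k}$ of a member of this class; see the survey \cite{survey}. Counting the walks that leave a fixed vertex gives the \emph{Moore bound}
\[n_{d,k}\le M_{d,k}:=1+d+\cdots+d^k,\]
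and the \emph{defect} of $G\in\mathcal D(d,k)$ is $M_{d,k}-|V(G)|$.

Plesn\'ik and Zn\'am \cite{PZ} and Bridges and Toueg \cite{BT} showed that the defect is never zero when $d,k>1$. Defect one occurs for $k=2$. For $k>2$, Conde, Gimbert, Gonz\'alez, Miller and Miret \cite{CGGMM} reduced its non-existence to the cyclotomic conjecture of Gimbert \cite{Gimbert}. Kaur and Kumar recently proved that conjecture, and so obtained the following.

\begin{theorem}[\cite{KK}]\label{thm:KK}
If $d>1$ and $k>2$, then $n_{d,k}\le M_{d,k}-2$.
\end{theorem}

They ask next whether defect two can occur. Miller and \v{S}ir\'a\v{n} \cite{MS} had excluded it for $d=2$ and $k\ge 3$. To our knowledge, no bound better than Theorem \ref{thm:KK} is known for general $d$. On the other hand, the Kautz digraphs have order $d^k+d^{k-1}$, and hence the much larger defect $1+d+\cdots+d^{k-2}$. This leaves the following basic question.

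\begin{problem}\label{prob:BB}
Is the difference $M_{d,k}-n_{d,k}$ unbounded?
\end{problem}

For undirected graphs, this was asked by Bermond and Bollob\'as \cite{BB} in 1981. Garbe \cite{Garbe} recently gave a positive answer in that setting, for diameters $3$ and $5$ and growing degree. His proof uses the fact that the eigenvalues of a nearly extremal graph lie in a few short real intervals.

There is also a dual problem. A digraph is \emph{$k$-geodetic} if, for all vertices $a$ and $b$ (possibly equal), there is at most one walk of length at most $k$ from $a$ to $b$. Such a digraph $G$ with minimum out-degree at least $d$ has at least $M_{d,k}$ vertices, and its \emph{excess} is $|V(G)|-M_{d,k}$. Filipovski, Messegu\'e, Miret and Tuite \cite{FMMT} proved that excess one is impossible for $d,k>1$. They conjectured that, for $d,k>1$, excess two occurs only when $d=k=2$.

\subsection{Connection to power sums of algebraic integers}

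Put $s_k(z):=1+z+\cdots+z^k$. Let $f\in\Z[z]$ be monic, with roots $\lambda_1,\dots,\lambda_n$ listed with multiplicity. We call $f$ \emph{$(d,k,\delta)$-admissible} if
\begin{align}
|s_k(\lambda_i)|&\le\delta && (1\le i\le n),\label{eq:location}\\
\lambda_1^j+\cdots+\lambda_n^j&=-d^j && (1\le j\le k-\delta+1).\label{eq:power_sums}
\end{align}
Digraphs close to the Moore bound, on either side, give rise to such polynomials.

\begin{lemma}\label{lemma:reduction}
Let $d,k,\delta\ge 2$ be integers. Suppose that one of the following exists:
\begin{enumerate}[$(i)$]
\item a digraph in $\mathcal D(d,k)$ with at least $M_{d,k}-\delta$ vertices;
\item a $k$-geodetic digraph with minimum out-degree at least $d$ and at most $M_{d,k}+\delta$ vertices.
\end{enumerate}
Then there is a $(d,k,\delta)$-admissible polynomial.
\end{lemma}

The ingredients of this lemma are standard. The use of traces goes back to \cite{BT}, and for eigenvalue bounds like \eqref{eq:location} see \cite{DSS, FJ}. The proof in Subsection \ref{subsec:reduction} does not assume that the in-degrees are equal.

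For defect one, $s_k(\lambda)$ is a root of unity for every non-trivial eigenvalue $\lambda$, and the cyclotomic conjecture describes the possible factors of the characteristic polynomial. For larger defect, no such description is available. We therefore avoid factorization altogether.

\subsection{Our contribution}

All logarithms are natural. We prove the following.

\begin{theorem}\label{thm:admissible}
Let $d,\delta\ge 2$ and $k\ge 2\delta^2(\log\delta+5)$ be integers. Then no polynomial is $(d,k,\delta)$-admissible.
\end{theorem}

Together with Lemma \ref{lemma:reduction}, this gives our main result, which solves Problem \ref{prob:BB}.

\begin{theorem}\label{thm:defect}
Let $d>1$.
\begin{enumerate}[$(i)$]
\item If $\delta\ge 2$ is an integer and $k\ge 2\delta^2(\log\delta+5)$, then $n_{d,k}\le M_{d,k}-\delta-1$.
\item For every $k>2$,
\[n_{d,k}<M_{d,k}-\sqrt{\frac{k}{\log k+10}}.\]
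\end{enumerate}
\end{theorem}

In particular, for every $d>1$, the defect is at least $3$ when $k\ge 46$, at least $4$ when $k\ge 110$, and at least $5$ when $k\ge 205$. The same bounds hold for the excess.

\begin{theorem}\label{thm:excess}
Let $d,k>1$, and let $G$ be a $k$-geodetic digraph with minimum out-degree at least $d$.
\begin{enumerate}[$(i)$]
\item If $\delta\ge 2$ is an integer and $k\ge 2\delta^2(\log\delta+5)$, then $|V(G)|\ge M_{d,k}+\delta+1$.
\item In all cases, $|V(G)|>M_{d,k}+\sqrt{k/(\log k+10)}$.
\end{enumerate}
\end{theorem}

This confirms the conjecture of \cite{FMMT} for all $k\ge 46$.

Our results leave defect two undecided when $d\ge 3$ and $3\le k\le 45$. They also do not show that $M_{d,k}-n_{d,k}\to\infty$ when $k\ge 3$ is fixed and $d\to\infty$. The latter cannot follow from \eqref{eq:location} and \eqref{eq:power_sums} alone. Indeed, let $N_i$ be the number of aperiodic necklaces of length $i$ on $d$ letters, so that $\sum_{i|j}iN_i=d^j$. The roots of
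\[\prod_{i=1}^k\left(\frac{z^{(k+1)!}-1}{z^i-1}\right)^{N_i}\]
are roots of unity, and so satisfy $|s_k(\lambda)|\le k+1$. Their $j$-th power sum is $-d^j$ for all $1\le j\le k$, however large $d$ is.

The idea behind Theorem \ref{thm:admissible} is as follows. Condition \eqref{eq:location} confines the roots to a disc of radius close to $1$, and keeps them away from the point $1$. If the non-zero roots were all on the unit circle, a Fej\'er kernel would detect this gap and contradict \eqref{eq:power_sums}. They can escape this only by moving into the disc, and they cannot move far on average because their product is a non-zero integer.

This use of the Fej\'er kernel is classical in the theory of power sums (see \cite[Ch.~5]{Montgomery}), and the heuristic is that of Erd\H{o}s and Tur\'an \cite{ET}. We make it precise by a single pointwise inequality with a logarithmic term, following the auxiliary function method of Smyth \cite{Smyth}. The integrality of a product of eigenvalues is also the decisive fact in Garbe's argument \cite{Garbe}. The proofs occupy the next section.

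\section{Proof of the main results}

\subsection{Notational setup}

We write $I$ for the identity matrix, $J$ for the all-ones matrix and $\one$ for the all-ones column vector. From Subsection \ref{subsec:region} until the end of the proof of Theorem \ref{thm:admissible}, we assume that
\begin{equation}\label{eq:hypothesis}
d\ge 2,\qquad \delta\ge 2,\qquad k\ge 2\delta^2(\log\delta+5).
\end{equation}
Define
\[L:=k-\delta+2\quad\text{and}\quad K:=k+3\delta+5.\]
Thus \eqref{eq:power_sums} holds in the range $1\le j\le L-1$. Since $2(\log 2+5)>45/4$, assumption \eqref{eq:hypothesis} gives
\begin{equation}\label{eq:parameters}
k\ge\frac{45}{4}\delta^2,\qquad L\ge 15(2\delta-1),\qquad K\le\frac54k.
\end{equation}
The last two inequalities follow from the first, because
\[L-15(2\delta-1)\ge\tfrac14(\delta-2)(45\delta-34)\quad\text{and}\quad 5k-4K\ge(\delta-2)(11\delta+10).\]
Let
\[\Omega:=\{z\in\C\setminus\{0\}:|s_k(z)|\le\delta\}.\]
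We have $1\notin\Omega$, since $s_k(1)=k+1>\delta$. For $z\ne 1$, we use the abbreviations
\[w:=\frac{1+z}{1-z},\qquad v:=\frac{1}{|1-z|},\qquad x:=\RE w.\]
They satisfy
\begin{equation}\label{eq:w_identities}
x=(1-|z|^2)v^2\quad\text{and}\quad |w+1|=2v.
\end{equation}

\subsection{From digraphs to admissible polynomials}\label{subsec:reduction}

\begin{proof}[Proof of Lemma \ref{lemma:reduction}]
Let $G$ be the given digraph and $N$ its order. We first construct an integer matrix $A$ of size $N\times N$ such that
\begin{enumerate}[$(a)$]
\item $A\one=d\one$;
\item in each row of $B:=s_k(A)-J$, the absolute values of the entries sum to at most $\delta$;
\item $\Tr(A^j)=0$ for $1\le j\le k-\delta+1$.
\end{enumerate}

\textbf{Case 1:} $G\in\mathcal D(d,k)$ and $N\ge M_{d,k}-\delta$.

Add arcs, allowing loops and parallel arcs, until every out-degree equals $d$. This does not increase the diameter. Let $A$ be the resulting adjacency matrix, so that $(a)$ holds. The entries of $s_k(A)$ count walks of length at most $k$, and so they are all at least $1$. Hence $B$ is non-negative with row sums $M_{d,k}-N\le\delta$, proving $(b)$.

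Suppose that a vertex $a$ lies on a closed walk of length $j$, where $1\le j\le k-\delta+1$. Follow this closed walk by any walk from $a$ of length at most $k-j$. This produces $M_{d,k-j}$ distinct walks from $a$ of length at most $k$, none of which is a shortest walk to its endpoint. However, at least $N$ of the $M_{d,k}$ walks from $a$ of length at most $k$ are shortest walks. Therefore
\[\delta\ge M_{d,k}-N\ge M_{d,k-j}\ge M_{2,\delta-1}=2^\delta-1,\]
which is false for $\delta\ge 2$. This proves $(c)$.

\textbf{Case 2:} $G$ is $k$-geodetic and $N\le M_{d,k}+\delta$.

Delete arcs until every out-degree equals $d$. The digraph remains $k$-geodetic, and we let $A$ be its adjacency matrix. Each row of $B$ has $N-M_{d,k}\le\delta$ entries equal to $-1$, and its other entries are $0$. There is no closed walk of length $1,\dots,k$, since the walk of length $0$ already joins each vertex to itself. So $(a)$, $(b)$ and $(c)$ hold again.

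\medskip
In both cases, define
\[f(z):=\frac{\det(zI-A)}{z-d}.\]
By $(a)$, $f$ is a monic polynomial in $\Z[z]$, and by $(c)$ its roots satisfy \eqref{eq:power_sums}. Moreover, $f$ is the characteristic polynomial of the map $\xi\mapsto\xi A$ on the space of row vectors $\xi$ with $\xi\one=0$. So for each root $\lambda$ of $f$ there is a row vector $\xi\ne 0$ with $\xi A=\lambda\xi$ and $\xi J=0$. Then $\xi B=s_k(\lambda)\xi$, and $(b)$ gives
\[|s_k(\lambda)|\,\|\xi\|_1=\|\xi B\|_1\le\delta\|\xi\|_1.\]
Hence \eqref{eq:location} holds, and $f$ is admissible.
\end{proof}

\subsection{The region $\Omega$}\label{subsec:region}

Since $1-z^{k+1}=(1-z)s_k(z)$, every $z\in\Omega$ satisfies
\begin{equation}\label{eq:basic}
\left|1-|z|^{k+1}\right|\le|1-z^{k+1}|\le\frac{\delta}{v}.
\end{equation}
We begin with some simple estimates on $\Omega$.

\begin{lemma}\label{lemma:region}
For $z\in\Omega$, the following hold.
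\begin{enumerate}[$(i)$]
\item $|z|^k\le 2\delta+1$.
\item $|s_{L-1}(z)|\le 2\delta-1$.
\item $v\le k+1$.
\item $-2\delta\le x\le 4\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $m=k+1$.

$(i)$ We may assume that $|z|>1$. By \eqref{eq:basic}, $|z|^m\le 1+\delta(1+|z|)\le(2\delta+1)|z|$.

$(ii)$ We have
\[s_k(z)=s_{L-1}(z)+z^Ls_{\delta-2}(z)=s_{\delta-2}(z)+z^{\delta-1}s_{L-1}(z).\]
If $|z|\le 1$, the first expression gives $|s_{L-1}(z)|\le\delta+(\delta-1)$. If $|z|>1$, the second gives the same bound after division by $z^{\delta-1}$.

$(iii)$ Suppose that $|1-z|\le 1/m$. Then
\[|s_k(z)-m|\le\sum_{j=0}^{m-1}\left(\Big(1+\frac1m\Big)^j-1\right)=m\Big(1+\frac1m\Big)^m-2m\le(e-2)m.\]
Thus $|s_k(z)|\ge(3-e)m>m/4>\delta$, contrary to $z\in\Omega$.

$(iv)$ First let $|z|\ge 1$, so that $x\le 0$. Bernoulli's inequality and \eqref{eq:basic} give
\[\frac m2(|z|^2-1)\le|z|^m-1\le\frac\delta v.\]
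By \eqref{eq:w_identities} and $(iii)$, we get $-x\le 2\delta v/m\le 2\delta$.

Now let $|z|<1$, so that $x>0$, and put $\tau=1-|z|$. Since $|z|^m\le e^{-m\tau}\le 1/(1+m\tau)$, inequality \eqref{eq:basic} gives
\[\frac{m\tau}{1+m\tau}\le\frac\delta v,\quad\text{that is,}\quad \tau v\le\delta\Big(\tau+\frac1m\Big).\]
Also $\tau v\le 1$ by the triangle inequality. Using $(iii)$ again,
\[x\le 2\tau v^2\le 2\delta\Big(\tau v+\frac vm\Big)\le 4\delta.\qedhere\]
\end{proof}

Inside the unit disc, we need a finer bound that compares $x$ with $\log(1/|z|)$.

\begin{lemma}\label{lemma:inside}
If $z\in\Omega$ and $|z|<1$, then
\[x\le 2\delta^2\log\frac1{|z|}+\frac{2\delta v+\delta^2}{k}.\]
\end{lemma}

\begin{proof}
Put $h=k\log(1/|z|)>0$. Since $1-|z|^2\le 2h/k$, we have $kx\le 2hv^2$ by \eqref{eq:w_identities}. It is therefore enough to prove that
\begin{equation}\label{eq:h_bound}
h(v^2-\delta^2)\le\delta v+\frac{\delta^2}{2}.
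\end{equation}
This is clear if $v\le\delta$. Otherwise, let $t=\delta/v<1$. By \eqref{eq:basic},
\[e^{-h}=|z|^k\ge|z|^{k+1}\ge 1-t,\]
and so $h\le\sum_{j\ge 1}t^j/j$. It follows that
\[h(1-t^2)\le t+\frac{t^2}{2}+\sum_{j\ge 3}\Big(\frac1j-\frac1{j-2}\Big)t^j\le t+\frac{t^2}{2}.\]
Multiplying by $v^2$ gives \eqref{eq:h_bound}.
\end{proof}

\subsection{The polynomial $P(z)$}

Recall that $w=(1+z)/(1-z)$. Define
\begin{equation}\label{eq:P}
P(z):=2Lw+w^2-s_{L-1}(z)\,(w+3)\Big(3+\frac{w-4}{L}\Big).
\end{equation}
The real part of $w$ is the Poisson kernel, and $P$ is a modified Fej\'er mean of $2Lw$. The term $w^2$ has negative real part near the arc of the unit circle around $1$, and it will absorb the last term of \eqref{eq:P} there. The factor $w+3$ controls the sign of $P(d)$.

\begin{lemma}\label{lemma:P}
The function $P$ is a real polynomial in $z$ of degree at most $L-1$. Moreover,
\[P(0)>2L-11>0>P(d).\]
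\end{lemma}

\begin{proof}
Write $\sigma=s_{L-1}(z)$. Expanding \eqref{eq:P},
\begin{equation}\label{eq:P_expanded}
P(z)=\Big(1-\frac\sigma L\Big)w^2+2Lw-\Big(3-\frac1L\Big)\sigma w-\Big(9-\frac{12}L\Big)\sigma.
\end{equation}
This is a real rational function of $z$ whose only possible finite pole is $z=1$. As $z\to 1$,
\[\sigma=L-\frac{L(L-1)}{2}(1-z)+O(|1-z|^2)\quad\text{and}\quad(1-z)w=2+O(|1-z|).\]
So the first three terms of \eqref{eq:P_expanded} are
\[(L-1)w+O(1),\qquad 2Lw,\qquad -(3L-1)w+O(1).\]
Their sum is bounded near $z=1$, and hence $P$ is a polynomial. As $z\to\infty$, we have $w\to-1$ and $P(z)=O(|z|^{L-1})$, which gives the bound on the degree.

At $z=0$, we have $w=\sigma=1$, and so $P(0)=2L-11+12/L$. Here $L\ge 45$ by \eqref{eq:parameters}. At $z=d$, we have $w=-\beta$, where $\beta=(d+1)/(d-1)$. Since $d\ge 2$, we have $1<\beta\le 3$, and therefore
\[P(d)=-\beta(2L-\beta)-s_{L-1}(d)\,(3-\beta)\Big(3-\frac{\beta+4}{L}\Big)<0.\qedhere\]
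\end{proof}

\subsection{An upper bound for $P(z)$ on $\Omega$}

The following inequality is the main step of the proof.

\begin{lemma}\label{lemma:main}
For every $z\in\Omega$,
\[\RE P(z)+4K\delta^2\log|z|<2L-11.\]
\end{lemma}

\begin{proof}
Note that $2L-11=2k-2\delta-7$. Put $u=|w+3|$. Then
\[\RE(w^2)=2x^2+6x+9-u^2\quad\text{and}\quad|w-4|^2=u^2-14x+7.\]
The second identity and the AM-GM inequality give
\[u\,|w-4|\le u^2-7x+\frac72.\]
By Lemma \ref{lemma:region}$(ii)$ and \eqref{eq:parameters}, the last term of \eqref{eq:P} has modulus at most $3(2\delta-1)u+\frac1{15}u|w-4|$. Combining these facts and using $9+\frac7{30}<9.25$, we obtain
\begin{equation}\label{eq:ReP}
\RE P(z)\le cx+9.25+(6\delta-3)u-\frac{14}{15}u^2,\quad\text{where}\quad c:=2L+6-\frac7{15}+2x.
\end{equation}
By Lemma \ref{lemma:region}$(iv)$ and \eqref{eq:parameters},
\begin{equation}\label{eq:c}
0<c\le 2L+6+8\delta=2K.
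\end{equation}
We will also use the inequality
\begin{equation}\label{eq:square}
\alpha u-\frac{14}{15}u^2\le\frac{15}{56}\alpha^2,
\end{equation}
which holds for every real $\alpha$ by completing the square. There are two cases.

\medskip
\textbf{Case 1:} $|z|\ge 1$.

Here $x\le 0$, and so $cx\le 0$. Since $135/56<2.42$, inequalities \eqref{eq:ReP} and \eqref{eq:square} give
\begin{equation}\label{eq:outside_1}
\RE P(z)\le 9.25+2.42(2\delta-1)^2=9.68\delta^2-9.68\delta+11.67.
\end{equation}
Next, $2\delta+1\le\frac52\delta$ and $\log\frac52<0.92$. By Lemma \ref{lemma:region}$(i)$ and \eqref{eq:hypothesis},
\[4\delta^2k\log|z|\le 4\delta^2(\log\delta+0.92)\le 2k-16.32\delta^2.\]
Multiplying by $K/k\ge 1$, we get
\begin{equation}\label{eq:outside_2}
4K\delta^2\log|z|\le 2K-16.32\delta^2=2k+6\delta+10-16.32\delta^2.
\end{equation}
Adding \eqref{eq:outside_1} and \eqref{eq:outside_2},
\[\RE P(z)+4K\delta^2\log|z|\le(2k-2\delta-7)-(6.64\delta^2+1.68\delta-28.67).\]
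The last bracket is at least $1.25$ for $\delta\ge 2$, which proves the lemma in this case.

\medskip
\textbf{Case 2:} $|z|<1$.

Here $x>0$, and so $2v=|w+1|\le u$. By \eqref{eq:c}, Lemma \ref{lemma:inside} and the bound $K\le\frac54k$,
\[cx\le 2Kx\le 4K\delta^2\log\frac1{|z|}+\frac52(\delta u+\delta^2).\]
Substitute this in \eqref{eq:ReP}, and apply \eqref{eq:square} with $\alpha=8.5\delta-3$. Since $15/56<0.27$,
\begin{align*}
\RE P(z)+4K\delta^2\log|z|&\le 9.25+2.5\delta^2+0.27(8.5\delta-3)^2\\
&\le 22.01\delta^2-13.77\delta+11.68\\
&<22.5\delta^2-2\delta-7\\
&\le 2k-2\delta-7.
\end{align*}
The strict inequality holds because $11.77\delta>18.68$ for $\delta\ge 2$, and the last one follows from \eqref{eq:parameters}.
\end{proof}

\subsection{Final step}

It remains to sum Lemma \ref{lemma:main} over the roots of an admissible polynomial.

\begin{proof}[Proof of Theorem \ref{thm:admissible}]
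Assume that $f$ is $(d,k,\delta)$-admissible. Dividing $f$ by a power of $z$ preserves \eqref{eq:location} and \eqref{eq:power_sums}, so we may assume that $f(0)\ne 0$. Then the roots $\lambda_1,\dots,\lambda_n$ of $f$ lie in $\Omega$, and $n\ge 1$ because their sum is $-d$. As $f(0)$ is a non-zero integer,
\begin{equation}\label{eq:product}
\sum_{i=1}^n\log|\lambda_i|=\log|f(0)|\ge 0.
\end{equation}
By Lemma \ref{lemma:P}, we can write $P(z)=\sum_{j=0}^{L-1}p_jz^j$ with real coefficients. Using \eqref{eq:power_sums} and then the inequalities of Lemma \ref{lemma:P},
\begin{equation}\label{eq:sum}
\sum_{i=1}^nP(\lambda_i)=np_0-\sum_{j=1}^{L-1}p_jd^j=(n+1)P(0)-P(d)>n(2L-11).
\end{equation}
From \eqref{eq:product} and \eqref{eq:sum}, we obtain
\[\sum_{i=1}^n\Big(\RE P(\lambda_i)+4K\delta^2\log|\lambda_i|\Big)>n(2L-11).\]
But each of the $n$ summands is less than $2L-11$ by Lemma \ref{lemma:main}, a contradiction.
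\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:defect} and \ref{thm:excess}]
Part $(i)$ of each theorem follows from Lemma \ref{lemma:reduction} and Theorem \ref{thm:admissible}. For part $(ii)$, put
\[t=\sqrt{\frac{k}{\log k+10}}.\]

\textbf{Case 1:} $t\ge 2$.

Take $\delta=\lfloor t\rfloor\ge 2$. Since $\delta^2\le k$, we have
\[2\delta^2(\log\delta+5)\le t^2(\log k+10)=k.\]
By part $(i)$, the defect and the excess are at least $\delta+1>t$.

\textbf{Case 2:} $t<2$.

For $k>2$, the defect is at least $2$ by Theorem \ref{thm:KK}. For $k>1$, the excess is at least $2$, since excess zero is excluded by \cite{PZ, BT} and excess one by \cite{FMMT}. Both therefore exceed $t$.
\end{proof}

\section*{AI statement}

The results and the text of this article were produced by an AI system.

\end{document}
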